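\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\fin}{f^{\mathrm{in}}}
\newcommand{\fout}{f^{\mathrm{out}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Boundary feedback for conservation laws]{BOUNDARY FEEDBACK FOR CONSERVATION LAWS IN SEVERAL DIMENSIONS AND WITH SIGN--CHANGING SPEEDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study entropy solutions of finitely many scalar conservation laws on a bounded Lipschitz domain of any dimension, coupled by a non--local boundary feedback. The fluxes are only $C^1$, and the characteristic speeds may vanish or change sign. We prove that the closed loop is well posed, also when sensors and actuators touch or overlap. We then give a necessary and sufficient condition on the fluxes for global exponential stability in $L^\infty$ under dissipative boundary data, together with the exact critical gain. A corresponding criterion holds in $L^1$, under a mild condition at infinity if the dimension exceeds one. This answers two questions of Bastin, Coron and Hayat. Global exact controllability to non--characteristic trajectories is a by--product.
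\end{abstract}

\maketitle

\section{Introduction}

The stabilization of nonlinear hyperbolic systems by dissipative boundary conditions goes back to Greenberg and Li, Ref.~\cite{GL}; see Ref.~\cite{BC} for the theory of classical solutions and its applications to channels, pipelines and roads. Large data produce shocks, so that global results have to deal with entropy solutions. In one space dimension, a single equation with convex flux is treated in Refs.~\cite{Blandin}, \cite{Perrollaz}, small $BV$ solutions of $2\times2$ systems in Ref.~\cite{CEGGP}, and $BV$ solutions of boundary--coupled scalar laws in Ref.~\cite{Dus}.

The work closest to ours is that of Bastin, Coron and Hayat, Ref.~\cite{BCH}. They consider
\begin{equation}\label{eq:BCH}
 \partial_tu_i+\partial_xf_i(u_i)=0\quad(i=1,\dots,n),\qquad u(t,0)=g\bigl(u(t,1)\bigr)
\end{equation}
on $(0,1)$, and prove well--posedness and, for dissipative $g$, global exponential stability in $L^1$ and $L^\infty$. Their standing hypothesis is
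\begin{equation}\label{eq:pos}
 \inf_{\R}f_i'>0,\qquad i=1,\dots,n.
\end{equation}
It excludes the Burgers, traffic and Buckley--Leverett fluxes, for which they obtain local stability. Among the open problems in Sec.~7 of Ref.~\cite{BCH} are the following two:
\begin{enumerate}[(a)]
\item to obtain global exponential stability when the characteristic speeds may vanish or change sign;
\item to extend well--posedness and stabilization to multi--dimensional domains.
\end{enumerate}
The feedback results we know in several dimensions concern linear systems, Refs.~\cite{HT}, \cite{YY}, or smooth solutions of quasilinear ones, Ref.~\cite{Yang}. For entropy solutions, Donadello and Perrollaz, Ref.~\cite{DP}, prove exact controllability under a replacement condition that plays the role of~\eqref{eq:pos}.

Here we solve both~(a) and~(b). Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, with diameter $\ell$, boundary $\Gamma$, outer normal $\nu$ and surface measure $\sigma$. Set $Q_T=(0,T)\times\Omega$ and $\Sigma_T=(0,T)\times\Gamma$. We study
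\begin{subequations}\label{eq:main}
\begin{align}
 \partial_tu_i+\dv f_i(u_i)&=0 &&\text{in }Q_T,\quad i=1,\dots,n,\label{eq:main1}\\
 u&=b &&\text{on }\Sigma_T,\label{eq:main2}\\
 b(t,\cdot)&=G[z(t,\cdot)] &&\text{for }t\in(0,T),\label{eq:main3}\\
 u(0,\cdot)&=u_0 &&\text{in }\Omega,\label{eq:main4}
\end{align}
\end{subequations}
where $z$ is the outgoing flux defined below, $G$ is a non--local operator, and
\begin{enumerate}
\item[\textbf{(F)}] $f_i\in C^1(\R;\R^d)$ and $f_i(0)=0$ for $i=1,\dots,n$.
\end{enumerate}
Condition~\textbf{(F)} is in force throughout. We drop the index $i$ when a single equation is considered. We write $r^\pm=\max\{\pm r,0\}$, $u\vee v=\max\{u,v\}$, $u\wedge v=\min\{u,v\}$ and
\[
 q(u,v)=\mathbf 1_{\{u>v\}}\bigl(f(u)-f(v)\bigr).
\]
Condition~\eqref{eq:main2} is meant in the sense of Bardos, le Roux and N\'ed\'elec, Ref.~\cite{BLN}, in the weak form of Refs.~\cite{Otto}, \cite{Vovelle}.

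\begin{definition}\label{def:entropy}
Let $b\in L^\infty(\Sigma_T)$. A function $u\in L^\infty(Q_T)\cap C([0,T];L^1(\Omega))$ is an \emph{entropy solution with boundary datum $b$} if for every $R>0$ there is $K\ge0$ such that, for all $|k|\le R$ and all $0\le\phi\in C_c^\infty((0,T)\times\R^d)$,
\begin{subequations}\label{eq:entropy}
\begin{align}
 \int_{Q_T}\bigl[(u-k)^+\partial_t\phi+q(u,k)\cdot\nabla\phi\bigr]+K\int_{\Sigma_T}(b-k)^+\phi&\ge0,\label{eq:entropy1}\\
 \int_{Q_T}\bigl[(k-u)^+\partial_t\phi+q(k,u)\cdot\nabla\phi\bigr]+K\int_{\Sigma_T}(k-b)^+\phi&\ge0.\label{eq:entropy2}
\end{align}
\end{subequations}
If~\eqref{eq:entropy} is only required for $\phi$ supported in $Q_T$, then $u$ is an \emph{interior solution}.
\end{definition}

Two classical facts will be used freely. First, for all $u_0\in L^\infty(\Omega)$ and $b\in L^\infty(\Sigma_T)$ there is an entropy solution with $u(0)=u_0$; see Ref.~\cite{Otto} for smooth domains, Ref.~\cite{ACW} for the general case and Ref.~\cite{CG} for the continuity in time. Second, any two interior solutions satisfy Kru\v zkov's inequality, Ref.~\cite{Kruzkov},
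\begin{equation}\label{eq:kato}
 \partial_t(u-v)^++\dv q(u,v)\le0\quad\text{in }\mathcal D'(Q_T).
\end{equation}

Without~\eqref{eq:pos}, the inflow and outflow parts of $\Gamma$ depend on the solution. We therefore split the flux rather than the boundary. Following Engquist and Osher, Ref.~\cite{EO}, set
\[
 \fout(x,k)=\int_0^k\bigl(f'(r)\cdot\nu(x)\bigr)^+\dd r,\qquad
 \fin(x,k)=\int_0^k\bigl(f'(r)\cdot\nu(x)\bigr)^-\dd r .
\]
Both functions are non--decreasing in $k$, and their difference is $f(k)\cdot\nu(x)$. An entropy solution has a weak normal trace $\Tr f(u)\in L^\infty(\Sigma_T)$, see Lemma~\ref{lem:trace}. Its \emph{incoming flux} $a$ and \emph{outgoing flux} $z$ are
\begin{equation}\label{eq:az}
 a=\fin(x,b),\qquad z=\Tr f(u)+a .
\end{equation}
Where $b=0$, $z$ is just the normal flux. In the setting \eqref{eq:BCH}--\eqref{eq:pos} one has $a(t,0)=f(u(t,0))$, $z(t,1)=f(u(t,1))$ and $a(t,1)=z(t,0)=0$. Since $f$ is then invertible, \eqref{eq:BCH} is a special case of~\eqref{eq:main}.

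\begin{definition}\label{def:closed}
A \emph{trajectory} on $[0,T]$ is a pair $(u,b)$ of $\R^n$--valued functions such that each $u_i$ is an entropy solution for the flux $f_i$ with boundary datum $b_i$. It is a \emph{solution} of~\eqref{eq:main} if~\eqref{eq:main4} holds and~\eqref{eq:main3} holds for a.e.~$t$.
\end{definition}

Theorem~\ref{thm:wp} gives the well--posedness of~\eqref{eq:main}. The total gain of $G$ is arbitrary: only its gain in an arbitrarily small neighborhood of the sensors has to be less than one, and this threshold cannot be raised. Stability is governed by the non--increasing function
\begin{equation}\label{eq:c}
 c(\lambda)=\min_{1\le i\le n}\ \inf_{k\ne0}\frac{\diam f_i([\lambda k,k])}{|k|},\qquad0\le\lambda<1,
\end{equation}
where $[\lambda k,k]$ is the segment joining $\lambda k$ and $k$. By Theorem~\ref{thm:inf}, the critical gain for global exponential stability in $L^\infty$ is $\sup\{\lambda\colon c(\lambda)>0\}$, whatever the domain. It equals one, for instance, for all polynomial fluxes with $f_i'(0)\neq0$. By Theorem~\ref{thm:one}, the condition in $L^1$ is $c(0)>0$.

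The arguments of Ref.~\cite{BCH} rely on a positive travel time from the actuator to the sensor and on weighted Lyapunov functionals. The former is lost when sensors and actuators touch, and the latter need not decrease when the speeds change sign. We replace them by two estimates.

Proposition~\ref{prop:basic} states that the map $(u_0,a)\mapsto(u(T),z)$ is non--expansive in $L^1$. It sharpens the comparison principles of Refs.~\cite{ACW}, \cite{IV}, \cite{Otto} by also controlling the outgoing flux. Its proof uses the one--sided doubling of variables of Ref.~\cite{Vovelle} and a decomposition into levels in the spirit of the kinetic formulation, Ref.~\cite{IV}. We then freeze the non--local datum and close the loop through this $L^1$ estimate, a technique applied to point constraints on the flux in Ref.~\cite{ADR}.

Proposition~\ref{prop:decay} bounds the time a solution needs to fall below a given level, in terms of the oscillation of the flux alone. It rests on a maximum principle of Sturm type, cf.~Ref.~\cite{Matano}, for the primitive of a planar solution.

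Well--posedness is proved in Sec.~\ref{sec:closed}, the decay estimate in Sec.~\ref{sec:decay} and the stability criteria in Sec.~\ref{sec:stab}. Sec.~\ref{sec:examples} contains examples. Two proofs are postponed to Sec.~\ref{sec:tech}, and Sec.~\ref{sec:concl} lists what remains open.

\section{The closed--loop problem}\label{sec:closed}

Fix weights $p_1,\dots,p_n>0$. For $\R^n$--valued functions on $\Omega$ or $\Gamma$, let $\norm{v}_\infty=\max_i\norm{v_i}_{L^\infty}$ and $\norm{v}_1=\sum_ip_i\norm{v_i}_{L^1}$. If $E=(E_1,\dots,E_n)$ is a family of Borel subsets of $\Gamma$, let
\[
 \norm{v}_{1,E}=\sum_ip_i\norm{v_i}_{L^1(E_i)},\qquad E_i^r=\{x\in\Gamma\colon\dist(x,E_i)<r\}.
\]
For $M\ge0$, let $Z_M$ be the set of $z\in L^\infty(\Gamma;\R^n)$ such that
\begin{equation}\label{eq:ZM}
 \fout_i(x,-M)\le z_i(x)\le\fout_i(x,M)
\end{equation}
for all $i$ and a.e.~$x\in\Gamma$. Let $Z=\bigcup_MZ_M$. We first collect the properties of a single equation in open loop.

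\begin{proposition}\label{prop:basic}
Let $u,\tilde u$ be entropy solutions with boundary data $b,\tilde b$, and let $a,z$ and $\tilde a,\tilde z$ be given by~\eqref{eq:az}.
\begin{enumerate}[(1)]
\item For $0\le s<t\le T$ and every Lipschitz function $\phi\ge0$,
\begin{multline}\label{eq:scat}
 \left[\int_\Omega(u-\tilde u)^+\phi\right]_s^t+\int_s^t\!\!\int_\Gamma(z-\tilde z)^+\phi\\
 \le\int_s^t\!\!\int_\Gamma(a-\tilde a)^+\phi+\int_s^t\!\!\int_\Omega\bigl[(u-\tilde u)^+\partial_t\phi+q(u,\tilde u)\cdot\nabla\phi\bigr].
\end{multline}
\item For a.e.~$t$, $z(t)\in Z_M$ with $M=\max\{\norm{u(t)}_\infty,\norm{b(t)}_\infty\}$.
\item Let $v$ be an interior solution and $\beta\in\R$. If $b\le\beta$, $v\ge\beta$ and $u(0)\le v(0)$, then $u\le v$.
\end{enumerate}
\end{proposition}

This is proved in Sec.~\ref{sec:proofbasic}. Adding to~\eqref{eq:scat} the inequality with $u$ and $\tilde u$ exchanged turns the positive parts into absolute values. For $\phi=1$ we get
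\begin{equation}\label{eq:L1}
 \norm{u(t)-\tilde u(t)}_1+\int_s^t\norm{z-\tilde z}_1\le\norm{u(s)-\tilde u(s)}_1+\int_s^t\norm{a-\tilde a}_1 .
\end{equation}
In particular, open--loop solutions are unique. A constant $k$ is an entropy solution with datum $k$, and its fluxes are $\fin(x,k)$ and $\fout(x,k)$. Hence~\eqref{eq:scat} also gives the maximum principle: $u$ stays in any closed interval that contains the values of $u(0)$ and $b$.

Let $G\colon Z\to L^\infty(\Gamma;\R^n)$ be Borel measurable for the $L^1$ distances. Let $S$ (the sensors) and $A$ (the actuators) be families of Borel subsets of $\Gamma$, with $G_i[z]=0$ outside $A_i$. Denote by $H_i[z]=\fin_i(\cdot,G_i[z])$ the incoming flux produced by the feedback. Our hypotheses are:
\begin{enumerate}
\item[\textbf{(G1)}] For every $M>0$ there are $\Lambda,r>0$ and $\theta\in[0,1)$ such that, for $z,\tilde z\in Z_M$,
\[
 \norm{H[z]-H[\tilde z]}_1\le\Lambda\norm{z-\tilde z}_{1,S},\qquad
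 \norm{H[z]-H[\tilde z]}_{1,S^r}\le\theta\norm{z-\tilde z}_{1,S}.
\]
\item[\textbf{(G2)}] For every $M>0$ there are $R\ge M$ and $r>0$ such that $\norm{G[z]}_\infty\le R$ whenever $z\in Z_R$ and each $z_i$ satisfies~\eqref{eq:ZM} on $S_i\setminus A_i^r$.
\end{enumerate}
Both conditions remain true if $r$ is decreased. The second inequality in~\textbf{(G1)} is a nonlinear counterpart of a criterion of Lods for streaming operators, Ref.~\cite{Lods}. Example~\ref{ex:feedbacks} lists three classes of admissible feedbacks.

\begin{theorem}\label{thm:wp}
Assume \textbf{(F)}, \textbf{(G1)} and \textbf{(G2)}.
\begin{itemize}
\item[(i)] For every $u_0\in L^\infty(\Omega;\R^n)$ there is a maximal $T^*\in(0,+\infty]$ such that~\eqref{eq:main} has a solution on $[0,T]$ for all $T<T^*$. The solution is unique. If $T^*<+\infty$, then $\norm{u(t)}_\infty\to+\infty$ as $t\uparrow T^*$.
\item[(ii)] For every $M>0$ there is $C$ such that any two solutions $(u,b)$, $(\tilde u,\tilde b)$ bounded by $M$ on $[0,T]$ satisfy
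\[
 \norm{u(t)-\tilde u(t)}_1\le Ce^{Ct}\norm{u_0-\tilde u_0}_1,\qquad0\le t\le T.
\]
\item[(iii)] If \textbf{(G2)} holds with $R=M$ for some $M\ge\norm{u_0}_\infty$, then $T^*=+\infty$ and $\norm{u(t)}_\infty\le M$ for all $t$. Also, $T^*=+\infty$ if the $f_i$ are globally Lipschitz and the radii $r$ in \textbf{(G1)}, \textbf{(G2)} do not depend on $M$.
\end{itemize}
\end{theorem}

Blow--up can indeed occur, already for~\eqref{eq:BCH}; see Ref.~\cite{BCH}.

\begin{proof}
Given $L,r>0$ and $E\subset\Gamma$, set
\begin{equation}\label{eq:cutoff}
 \tau=\frac r{2L},\qquad\phi_E(t,x)=\min\left\{1,\frac2r\bigl(r-Lt-\dist(x,E)\bigr)^+\right\}.
\end{equation}
For $0\le t\le\tau$ we have $\phi_E=1$ on $E$, $\phi_E=0$ where $\dist(x,E)\ge r$, and $\partial_t\phi_E+L|\nabla\phi_E|\le0$. Suppose that two trajectories take values in an interval where all $|f_i'|\le L$. Then the last integral in~\eqref{eq:scat} is non--positive for $\phi=\phi_E$. Taking $E=S_i$ and summing over $i$, we obtain for $t\le\tau$
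\begin{equation}\label{eq:local}
 \int_0^t\norm{z-\tilde z}_{1,S}\le\norm{u(0)-\tilde u(0)}_1+\int_0^t\norm{a-\tilde a}_{1,S^r}.
\end{equation}

\medskip\noindent\textbf{Uniqueness and stability}\nopagebreak\smallskip

\noindent Consider two solutions bounded by $M$. By Proposition~\ref{prop:basic}~(2), $z(t)$ and $\tilde z(t)$ belong to $Z_M$. Take $\Lambda,r,\theta$ from~\textbf{(G1)}, and let $L$ bound all $|f_i'|$ on $[-M,M]$. Since $a=H[z]$ and $\tilde a=H[\tilde z]$, \eqref{eq:local} gives $(1-\theta)\int_0^t\norm{z-\tilde z}_{1,S}\le\norm{u_0-\tilde u_0}_1$. Then~\eqref{eq:L1} yields
\[
 \norm{u(t)-\tilde u(t)}_1+\int_0^t\norm{z-\tilde z}_1\le\Bigl(1+\frac\Lambda{1-\theta}\Bigr)\norm{u_0-\tilde u_0}_1,\qquad t\le\tau .
\]
Iteration proves~(ii). If $u_0=\tilde u_0$, it gives $u=\tilde u$ and $z=\tilde z$, and hence $b=\tilde b$.

\medskip\noindent\textbf{Local existence}\nopagebreak\smallskip

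\noindent Let $M>0$ with $\norm{u_0}_\infty\le M$. Take $R$ from~\textbf{(G2)} and $\Lambda,\theta$ from~\textbf{(G1)} at the level $R$. Let $r$ be the smaller of the two radii, and let $L$ bound all $|f_i'|$ on $[-R,R]$. Let $X$ be the set of $\zeta\in L^1(\Sigma_\tau;\R^n)$ such that, for a.e.~$t$, $\zeta(t)\in Z_R$ and $\zeta_i(t)$ satisfies~\eqref{eq:ZM} on $S_i\setminus A_i^r$. This set is closed and contains $0$.

For $\zeta\in X$ set $b(t)=G[\zeta(t)]$. Let $u$ be the open--loop solution with data $u_0,b$, and let $\mathcal T\zeta$ be its outgoing flux. By~\textbf{(G2)} and the maximum principle, $b$ and $u$ are bounded by $R$. Thus $\mathcal T\zeta(t)\in Z_R$.

Now apply~\eqref{eq:scat} to $u_i$ and the constant $M$, with $\phi=\phi_E$ and $E=S_i\setminus A_i^r$. The function $\phi_E$ vanishes on $A_i$, and outside $A_i$ we have $a_i=0\le\fin_i(x,M)$. Hence $(\mathcal T\zeta)_i\le\fout_i(x,M)$ on $(0,\tau)\times E$. The lower bound follows in the same way from the constant $-M$. Therefore $\mathcal T(X)\subset X$.

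Choose $\delta>0$ with $\theta+\delta\Lambda<1$. By~\eqref{eq:local}, \eqref{eq:L1} and~\textbf{(G1)},
\[
 \int_0^\tau\Bigl(\|\mathcal T\zeta-\mathcal T\tilde\zeta\|_{1,S}+\delta\|\mathcal T\zeta-\mathcal T\tilde\zeta\|_1\Bigr)\le(\theta+\delta\Lambda)\int_0^\tau\|\zeta-\tilde\zeta\|_{1,S}.
\]
So $\mathcal T$ is a strict contraction for a norm equivalent to that of $L^1(\Sigma_\tau;\R^n)$. Its fixed point gives a solution on $[0,\tau]$, bounded by $R$.

\medskip\noindent\textbf{Continuation}\nopagebreak\smallskip

\noindent Solutions can be concatenated because they are continuous in time. The step $\tau$ depends on $u_0$ only through $M$. Hence a solution that is bounded along a sequence of times tending to $T^*<+\infty$ extends beyond $T^*$, which proves~(i). In both cases of~(iii) the construction can be repeated indefinitely with the same $\tau$.
\end{proof}

\section{Decay of the amplitude}\label{sec:decay}

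In this section $n=1$. The change of unknown $u\mapsto-u$, with flux $k\mapsto-f(-k)$, turns each upper bound below into a lower bound. We begin with an estimate on the real line, which involves the flux at one point only.

\begin{lemma}\label{lem:line}
Let $h\in C^1(\R)$ with $h(0)=0$. Let $w$ be the Kru\v zkov solution of $\partial_tw+\partial_xh(w)=0$ on $\R$ with a bounded initial datum $w_0\ge0$, supported in $[0,\ell]$ and of integral $m$. If $k,t>0$ and
\[
 t\,|h(k)|>m+k\ell,
\]
then $w(t,\cdot)\le k$ a.e.~on $[0,\ell]$.
\end{lemma}

The proof is given in Sec.~\ref{sec:proofline}.

\begin{proposition}\label{prop:decay}
Let $\beta<k\le M$, and let $u$ be an entropy solution with $u(0)\le M$ and $b\le\beta$. Then $u(t)\le k$ as soon as
\[
 t\,\diam f([\beta,k])>4\ell\,(M-\beta).
\]
\end{proposition}

\begin{proof}
There are $k'\in(\beta,k]$ and a unit vector $e$ such that
\[
 \bigl(f(k')-f(\beta)\bigr)\cdot e\ge\tfrac12\diam f([\beta,k]).
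\]
After a translation, $0\le x\cdot e\le\ell$ on $\Omega$. Let $w$ be as in Lemma~\ref{lem:line}, with $h(r)=(f(\beta+r)-f(\beta))\cdot e$ and $w_0=(M-\beta)\mathbf 1_{[0,\ell]}$. Then $v(t,x)=\beta+w(t,x\cdot e)$ is an interior solution with $v\ge\beta$ and $v(0)=M$ in $\Omega$. By Proposition~\ref{prop:basic}~(3), $u\le v$. Moreover
\[
 t\,h(k'-\beta)>2\ell(M-\beta)\ge m+(k'-\beta)\ell ,
\]
so Lemma~\ref{lem:line} gives $v(t)\le k'\le k$ in $\Omega$.
\end{proof}

We shall also need the following consequence of~\eqref{eq:scat}. Let $e$ be a unit vector and $\omega>0$. If $b\le\tilde b$, then
\begin{equation}\label{eq:sweep}
 q(u,\tilde u)\cdot e\ge\omega(u-\tilde u)^+\ \text{ for }t\ge s
 \quad\Longrightarrow\quad u(t)\le\tilde u(t)\ \text{ for }t>s+\ell/\omega .
\end{equation}
Indeed, assume $0\le x\cdot e\le\ell$ on $\Omega$ and take $\phi=(\omega(t-s)-x\cdot e)^+$. The right hand side of~\eqref{eq:scat} is non--positive, $\phi$ vanishes on $\Omega$ at time $s$, and it is positive on $\Omega$ for $t>s+\ell/\omega$.

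\begin{corollary}\label{cor:control}
Let $\alpha\le\beta$, and assume that $e\cdot f'>0$ on $[\alpha,\beta]$ for some unit vector $e$. For every $M>0$ there is $T_M$ with the following property. If $\tilde u$ is an entropy solution whose initial and boundary data take values in $[\alpha,\beta]$, and $u$ is an entropy solution with the same boundary datum and $\norm{u(0)}_\infty\le M$, then $u(t)=\tilde u(t)$ for $t\ge T_M$.

In particular, if $f'(0)\ne0$, the datum $b=0$ drives every bounded initial state to zero in finite time.
\end{corollary}

\begin{proof}
Choose $\delta,\omega>0$ such that $e\cdot f'\ge\omega$ on $J=[\alpha-\delta,\beta+\delta]$, and enlarge $M$ so that $J\subset[-M,M]$. By Proposition~\ref{prop:decay}, $u(t)$ takes values in $J$ for $t>8\ell M/(\omega\delta)$. From then on~\eqref{eq:sweep} applies to both pairs $(u,\tilde u)$ and $(\tilde u,u)$.
\end{proof}

In Ref.~\cite{DP} the condition on the speeds is imposed on the range of the initial datum as well, and the flux is non--degenerate. Corollary~\ref{cor:control} removes both restrictions. For constant targets in one dimension, see also Ref.~\cite{Leautaud}.

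\section{Global exponential stability}\label{sec:stab}

Let $\kappa\in[0,1)$. We consider trajectories that satisfy, for a.e.~$t$, one of the dissipativity conditions
\begin{align}
 \norm{b(t)}_\infty&\le\kappa\norm{u(t)}_\infty,\label{eq:Dinf}\\
 \norm{a(t)}_1&\le\kappa\norm{z(t)}_1.\label{eq:D1}
\end{align}
Weights $\Delta_i>0$ can be inserted in~\eqref{eq:Dinf} by passing to the unknowns $\Delta_iu_i$ and the fluxes $\Delta_if_i(\cdot/\Delta_i)$, which leaves~\eqref{eq:c} unchanged. For \eqref{eq:BCH}--\eqref{eq:pos}, these conditions follow respectively from the weighted $\ell^\infty$ contraction and from the flux--dependent $L^1$ condition assumed in Ref.~\cite{BCH}.

\begin{definition}\label{def:stable}
The system \eqref{eq:main1}--\eqref{eq:main2} is \emph{$L^\infty$--stable with gain $\kappa$} if there are $C,\gamma>0$ such that, for every $T$, every trajectory on $[0,T]$ satisfying~\eqref{eq:Dinf} obeys
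\[
 \norm{u(t)}_\infty\le Ce^{-\gamma t}\norm{u(0)}_\infty,\qquad0\le t\le T.
\]
It is \emph{$L^1$--stable with gain $\kappa$} if the same holds with~\eqref{eq:D1} and $\norm{\cdot}_1$.
\end{definition}

Note that $C$ and $\gamma$ do not depend on the size of the initial datum, nor on the mechanism that produces $b$.

\subsection{Stability in $L^\infty$}

\begin{theorem}\label{thm:inf}
Assume \textbf{(F)} and let $\kappa\in(0,1)$.
\begin{itemize}
\item[(i)] If $c(\lambda)>0$ for some $\lambda\in(\kappa,1)$, the system is $L^\infty$--stable with gain $\kappa$, and one can take
\[
 C=\frac\lambda\kappa,\qquad\gamma=\frac{\kappa\,c(\lambda)}{5\ell\lambda}\,\ln\frac\lambda\kappa .
\]
\item[(ii)] If $c(\lambda)=0$ for some $\lambda\in[0,\kappa)$, it is not $L^\infty$--stable with gain $\kappa$.
\item[(iii)] It is $L^\infty$--stable with gain $0$ if and only if $c(0)>0$.
\end{itemize}
In particular, the system is $L^\infty$--stable with every gain less than one if and only if $c(\lambda)>0$ for all $\lambda<1$.
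\end{theorem}

\begin{proof}
We prove the positive statements first.

\medskip\noindent\textbf{Sufficiency}\nopagebreak\smallskip

\noindent Let $N(t)=\norm{u(t)}_\infty$. By~\eqref{eq:Dinf} and the maximum principle,
\[
 \sup_{[s,T]}N\le\max\Bigl\{N(s),\ \kappa\sup_{[s,T]}N\Bigr\}.
\]
Since $\kappa<1$, the function $N$ is non--increasing. Fix $s$ with $M=N(s)>0$. Then $|b_i|\le\kappa M$ after time $s$.

In case~(i), apply Proposition~\ref{prop:decay} to each $\pm u_i$, with $\beta=\kappa M$ and $k=\kappa M/\lambda$. Since $\beta=\lambda k$, the diameter there is at least $c(\lambda)\kappa M/\lambda$. Hence
\[
 N(s+T_0)\le\frac\kappa\lambda\,N(s),\qquad T_0=\frac{5\ell\lambda}{\kappa\,c(\lambda)} ,
\]
and~(i) follows by iteration. If the gain is $0$ and $c(0)>0$, take $\beta=0$ and $k=M/2$. This gives $N(s+T_0)\le N(s)/2$ with $T_0=9\ell/c(0)$.

\medskip\noindent\textbf{Necessity}\nopagebreak\smallskip

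\noindent Assume $c(\lambda)=0$, where $\lambda<\kappa$ or $\lambda=\kappa=0$. Choose $\rho\in(0,1)$ with $\lambda\le\kappa\rho$. For every $\varepsilon>0$ there are $i$ and $k\ne0$ such that $\diam f_i([\lambda k,k])\le\varepsilon|k|$. By symmetry we may suppose $k>0$. Consider the trajectory with $u_i(0)=k$, $b_i=\lambda k$, and all other components zero.

We have $\lambda k\le u_i\le k$. Hence $|\Tr f_i(u_i)-f_i(k)\cdot\nu|\le\varepsilon k$, by Lemma~\ref{lem:trace}. Since $\int_\Gamma\nu\dd\sigma=0$, the balance of mass gives
\begin{equation}\label{eq:slow}
 \int_\Omega u_i(t)\ge k\bigl(|\Omega|-\varepsilon\sigma(\Gamma)t\bigr)\ge\rho k|\Omega|
 \qquad\text{for }t\le T_\varepsilon=\frac{(1-\rho)|\Omega|}{\varepsilon\,\sigma(\Gamma)}.
\end{equation}
Thus $N(t)\ge\rho k$ on $[0,T_\varepsilon]$. On this interval~\eqref{eq:Dinf} holds, because $\lambda k\le\kappa\rho k$. Yet $N(T_\varepsilon)\ge\rho N(0)$, and $T_\varepsilon\to+\infty$ as $\varepsilon\to0$. No constants $C,\gamma$ can therefore exist.
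\end{proof}

The next statement applies Theorem~\ref{thm:inf} to~\eqref{eq:main} and to the original problem~\eqref{eq:BCH}. In the latter, negative speeds make a datum at $x=1$ necessary, and we take it to be zero. Under~\eqref{eq:pos} this datum has no effect.

\begin{corollary}\label{cor:closed}
Let $c(\lambda)>0$ for all $\lambda<1$, and let $\kappa\in[0,1)$. Consider either
\begin{enumerate}[(1)]
\item problem~\eqref{eq:main}, where $G$ satisfies \textbf{(G1)} and $\norm{G[z]}_\infty\le\kappa M$ for all $M\ge0$ and $z\in Z_M$; or
\item problem~\eqref{eq:BCH}, with data $b(t,0)=g(u(t,1))$ and $b(t,1)=0$, where $g$ is continuous and $|\Delta g(y)|_\infty\le\kappa|\Delta y|_\infty$ on $\R^n$ for a positive diagonal matrix $\Delta$.
\end{enumerate}
Then every bounded $u_0$ gives rise to a unique global solution, and $\norm{u(t)}_\infty\le Ce^{-\gamma t}\norm{u_0}_\infty$ with $C,\gamma>0$ independent of $u_0$.
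\end{corollary}

\begin{proof}
In case~(1), \textbf{(G2)} holds with $R=M$, so Theorem~\ref{thm:wp} gives a unique global solution. By Proposition~\ref{prop:basic}~(2), $\norm{b(t)}_\infty\le\kappa\max\{\norm{u(t)}_\infty,\norm{b(t)}_\infty\}$, which implies~\eqref{eq:Dinf}.

In case~(2), rescale so that $\Delta$ is the identity. The assumption on $c$ implies that no $f_i$ is constant on a non--trivial interval. Under this condition bounded entropy solutions have strong traces at $x=1$, see Ref.~\cite{Panov}, so the feedback is meaningful.

We use the method of steps, as in Ref.~\cite{BCH}. Let $M\ge\norm{u_0}_\infty$, and let $L$ bound all $|f_i'|$ on $[-M,M]$. Use~\eqref{eq:scat} with the function~\eqref{eq:cutoff}, where $E=\{1\}$ and $r=1$. It shows that, among the open--loop solutions with $|b(t,0)|_\infty\le M$ and $b(t,1)=0$, the restriction of $u$ to $(0,\tau)\times(1/2,1)$ does not depend on $b(\cdot,0)$. Thus $u_0$ determines $u(\cdot,1)$ on $(0,\tau)$, and hence $b(\cdot,0)=g(u(\cdot,1))$, which is bounded by $\kappa M$. Iterating, we obtain a global solution, unique among those bounded by $M$. Since $M$ is arbitrary, it is unique. Finally $|u(t,1)|_\infty\le\norm{u(t)}_\infty$ for a.e.~$t$, so~\eqref{eq:Dinf} holds.

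In both cases Theorem~\ref{thm:inf} gives the decay.
\end{proof}

\subsection{Stability in $L^1$}

For $d\ge2$ we need a condition at infinity. It holds for all polynomial fluxes, and more generally for all semi--algebraic ones.
\begin{enumerate}
\item[\textbf{(T)}] For each $i$ and for each of the limits $k\to\pm\infty$, either $f_i(k)/k\to0$, or $\liminf e\cdot f_i(k)/k>0$ for some unit vector $e$.
\end{enumerate}

\begin{theorem}\label{thm:one}
Assume \textbf{(F)} and, if $d\ge2$, also \textbf{(T)}. Let $\kappa\in[0,1)$. The system is $L^1$--stable with gain $\kappa$ if and only if $c(0)>0$.
\end{theorem}

In particular, if in addition $c(0)>0$ and $\norm{H[z]}_1\le\kappa\norm{z}_1$ on $Z$, then the solutions given by Theorem~\ref{thm:wp} decay exponentially in $L^1$ on $[0,T^*)$, with constants independent of $u_0$.

\begin{proof}
If $c(0)=0$, the trajectories in~\eqref{eq:slow} with $\lambda=0$ have $a=0$, and they rule out stability. Assume from now on that $c(0)>0$.

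\medskip\noindent\textbf{Zero boundary datum}\nopagebreak\smallskip

\noindent We claim that there is $T_0$ such that every trajectory $(v,0)$ satisfies
\begin{equation}\label{eq:half}
 \norm{v(T_0)}_1\le\tfrac12\norm{v(0)}_1 .
\end{equation}
Since $\int_\Omega v_i^\pm$ is non--increasing, we may treat each component and each sign separately.

Let $d=1$ and $\Omega=(0,\ell)$. Set $m=\int_\Omega v(0)^+$, which we may suppose positive, and $k=m/(2\ell)$. By Proposition~\ref{prop:basic}~(3), $v\le w$, where $w$ is the solution on $\R$ with initial datum $v(0)^+\mathbf 1_\Omega$. There is $k'\in(0,k]$ with $|f(k')|\ge c(0)k/2$. For $t>6\ell/c(0)$ we have $t|f(k')|>3m/2\ge m+k'\ell$. Lemma~\ref{lem:line} gives $v(t)\le k$, and so $\int_\Omega v(t)^+\le m/2$. The negative part is symmetric.

Let $d\ge2$. The first alternative in~\textbf{(T)} is excluded by $c(0)>0$. Hence there are a unit vector $e$ and $\omega>0$ such that $e\cdot f(k)-\omega k\to+\infty$ as $k\to+\infty$. Let $M$ be a minimum point of this function on $[0,+\infty)$. Then $q(k,M)\cdot e\ge\omega(k-M)^+$ for all $k$. By~\eqref{eq:sweep}, $v(t)\le M$ for $t>\ell/\omega$, whatever $v(0)$. A lower bound is obtained in the same way. Finally, $c(0)>0$ implies $f'(0)\ne0$. By Corollary~\ref{cor:control}, $v$ vanishes after a time that does not depend on $v(0)$. This proves~\eqref{eq:half}.

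\medskip\noindent\textbf{Dissipative boundary datum}\nopagebreak\smallskip

\noindent Let $(u,b)$ satisfy~\eqref{eq:D1}, and set $E(t)=\norm{u(t)}_1$. By~\eqref{eq:L1} with $\tilde u=0$, the function $E$ is non--increasing and
\[
 (1-\kappa)\int_s^{s+T_0}\norm{z}_1\le E(s)-E(s+T_0).
\]
Now compare $u$ with the trajectory that starts from $u(s)$ and has zero boundary datum. By~\eqref{eq:L1} and~\eqref{eq:half},
\[
 E(s+T_0)\le\frac{E(s)}2+\kappa\int_s^{s+T_0}\norm{z}_1
 \le\frac{E(s)}2+\frac\kappa{1-\kappa}\bigl(E(s)-E(s+T_0)\bigr).
\]
Therefore $E(s+T_0)\le\frac{1+\kappa}2E(s)$, and iteration concludes the proof.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Fluxes]
Let $n=1$, and suppose that $f'(0)\ne0$ and that $f$ is constant on no interval. The quotient in~\eqref{eq:c} is then continuous and positive for $k\ne0$, and it tends to $(1-\lambda)|f'(0)|$ as $k\to0$. If moreover $\liminf_{k\to\pm\infty}e_\pm\cdot f'(k)>0$ for some vectors $e_\pm$, then $c(\lambda)>0$ for all $\lambda<1$.

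This covers every polynomial flux with $f'(0)\neq0$, in particular the Burgers flux and the quadratic traffic flux around any non--sonic state. If the states are confined to a bounded interval, we may modify $f$ outside it, and no condition at infinity is needed. This covers the Buckley--Leverett flux around any intermediate saturation.

Every critical gain $\lambda_0\in(0,1)$ also occurs. Let $d=1$, with $f'=0$ on $[\lambda_0,1]$, $f'>0$ elsewhere and $f'=1$ near infinity. Then $c(\lambda)>0$ exactly for $\lambda<\lambda_0$.
\end{example}

\begin{example}[Feedbacks]\label{ex:feedbacks}
Conditions \textbf{(G1)} and \textbf{(G2)} hold in the following cases.

\emph{Separated sensors and actuators.} Let $\dist(S_i,A_i)>0$ for all $i$. Suppose that $G[z]$ depends only on the restriction of $z$ to $S$, and that on each $Z_M$ it is bounded in $L^\infty$ and Lipschitz from $\norm{\cdot}_{1,S}$ to $\norm{\cdot}_1$. One can take $\theta=0$ and $r=\min_i\dist(S_i,A_i)$. With $A_i=\{0\}$ and $S_i=\{1\}$, this is the setting of Ref.~\cite{BCH}.

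\emph{Averaging sensors that touch the actuators.} Let $\sigma(\overline S_i\cap\overline A_i)=0$ and
\[
 G_i[z](x)=\mathbf 1_{A_i}(x)\,g_i(x,\xi),\qquad\xi=\sum_j\int_{S_j}\psi_jz_j\dd\sigma\in\R^N .
\]
Here the $\psi_j$ are bounded, and the $g_i$ are measurable, locally bounded and locally Lipschitz in $\xi$, uniformly in $x$. No smallness is assumed. Condition~\textbf{(G1)} holds because $\sigma(A_i\cap S_i^r)\to0$ as $r\to0$. In~\textbf{(G2)} we have $|\xi|\le C_M+C_R\sum_j\sigma(S_j\cap A_j^r)$. It suffices to choose $R\ge M$ bounding all $|g_i|$ for $|\xi|\le C_M+1$, and then $r$ small.

\emph{Sensing and acting on the whole boundary.} Let $S_i=A_i=\Gamma$, let $H$ be a strict contraction for $\norm{\cdot}_1$, and let $\norm{G[z]}_\infty\le M$ on each $Z_M$.
\end{example}

\begin{example}[The threshold in \textbf{(G1)}]
Let $\Omega=(0,1)^2$ and $f(u)=(u,-u)$. Let $S$ be the bottom side and $A$ the left side. For $\mu>1$ set $G[z](0,s)=z(s/\mu,0)$. Then \textbf{(G2)} holds with $R=M$, and the inequalities in~\textbf{(G1)} hold with $\Lambda=\theta=\mu$. For $u_0=0$, the datum $b(t,0,s)=\mathbf 1_{\{t>s/(\mu-1)\}}$ produces the output
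\[
 z(t,s,0)=\mathbf 1_{\{t-s>s/(\mu-1)\}}=\mathbf 1_{\{t>\mu s/(\mu-1)\}} .
\]
Hence $b=G[z]$, and we have a non--zero solution besides $u=0$. Uniqueness can thus fail for every $\theta>1$.
\end{example}

\begin{example}[Measuring the state instead of the flux]
When the speeds change sign, solutions of~\eqref{eq:BCH} need not depend continuously on $u_0$. This is why Theorem~\ref{thm:wp} is stated for feedbacks of $z$. In Corollary~\ref{cor:closed}~(2), take $f(u)=u^2-u$ and $g(y)=3y/4$, and let $t\le1/2$. The jump from $1$ to $0$ is an admissible stationary shock.

For $u_0=1$ we have $u(t,1)=1$, and hence $u=\max\{3/4,(1+x/t)/2\}$ for $x<t$. For $u_0=\mathbf 1_{(0,1-\varepsilon)}$, with $0<\varepsilon<1/2$, we have $u(t,1)=0$, and hence $u=(1+x/t)/2$ for $x<t$. The two solutions are at $L^1$ distance at least $t/16$, however small $\varepsilon$ is.
\end{example}

\section{Technical section}\label{sec:tech}

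The next lemma is a standard fact on divergence--measure fields, see Ref.~\cite{CF}. We recall its proof because we need the formula for the trace. By a \emph{chart} we mean an open set in which, after a rotation, $\Omega=\{x_d>\chi(x')\}$ with $\chi$ Lipschitz.

\begin{lemma}\label{lem:trace}
Let $(\eta,F)\in L^\infty(Q_T;\R\times\R^d)$. Assume that $\mathfrak m=-\partial_t\eta-\dv F$ is a measure in $Q_T$, with finite variation on $J\times\Omega$ for every compact $J\subset(0,T)$. This finiteness is automatic if $\mathfrak m\ge0$. Then there is $\Tr F\in L^\infty(\Sigma_T)$ such that
\begin{equation}\label{eq:green}
 \int_{Q_T}\bigl[\eta\,\partial_t\phi+F\cdot\nabla\phi\bigr]=\int_{Q_T}\phi\dd\mathfrak m+\int_{\Sigma_T}\phi\,\Tr F
\end{equation}
for all Lipschitz $\phi$ with compact support in $(0,T)\times\R^d$. Locally in each chart, $\Tr F$ is the weak--$*$ limit, as $\varepsilon\to0$, of
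\begin{equation}\label{eq:average}
 \frac1\varepsilon\int_0^\varepsilon F(t,x+se_d)\cdot\nu(x)\dd s .
\end{equation}
\end{lemma}

\begin{proof}
By a partition of unity we may assume that $\phi$ is supported in a chart, and that $\phi\ge0$. Let $\vartheta_{\varepsilon,\delta}=\min\{1,(x_d-\chi(x')-\delta)^+/\varepsilon\}$. Test the definition of $\mathfrak m$ with $\phi\,\vartheta_{\varepsilon,\delta}$ and let $\delta\downarrow0$. We obtain
\begin{multline*}
 \int_{Q_T}\phi\,\vartheta_{\varepsilon,0}\dd\mathfrak m=\int_{Q_T}\vartheta_{\varepsilon,0}\bigl[\eta\,\partial_t\phi+F\cdot\nabla\phi\bigr]\\
 -\int_{\Sigma_T}\frac1\varepsilon\int_0^\varepsilon(\phi F)(t,x+se_d)\cdot\nu(x)\dd s .
\end{multline*}
The right hand side is bounded uniformly in $\varepsilon$, which gives the finiteness when $\mathfrak m\ge0$. The functions~\eqref{eq:average} are bounded. Letting $\varepsilon\to0$, we see that each of their weak--$*$ limit points satisfies~\eqref{eq:green}, and this identity determines it.
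\end{proof}

\subsection{Proof of Proposition~\ref{prop:basic}}\label{sec:proofbasic}

By~\eqref{eq:kato}, Lemma~\ref{lem:trace} applies to the pair $((u-v)^+,q(u,v))$ for any two interior solutions. Since they are continuous in time, \eqref{eq:green} gives, for Lipschitz $\phi\ge0$,
\begin{equation}\label{eq:katotrace}
 \left[\int_\Omega(u-v)^+\phi\right]_s^t+\int_s^t\!\!\int_\Gamma\phi\,\Tr q(u,v)
 \le\int_s^t\!\!\int_\Omega\bigl[(u-v)^+\partial_t\phi+q(u,v)\cdot\nabla\phi\bigr].
\end{equation}
It remains to bound the trace from below.

\medskip\noindent\textbf{Step 1: levels above the boundary datum.}
Let $u$ be an entropy solution with datum $b$, let $v$ be an interior solution, and let $k\in\R$. Set
\[
 \eta_k(u,v)=(u\vee k-v\vee k)^+,\qquad q_k(u,v)=q(u\vee k,v\vee k).
\]
We claim that Lemma~\ref{lem:trace} applies to $(\eta_k,q_k)$, and that
\begin{equation}\label{eq:upper}
 \Tr q(u\vee k,v\vee k)\ge0\quad\text{a.e.~on }\{b\le k\}.
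\end{equation}
This pair can be written in two ways:
\begin{align}
 (\eta_k,q_k)&=\bigl((u-v\vee k)^+,\ q(u,v\vee k)\bigr)\label{eq:way1}\\
 &=\bigl((u\vee k-v)^+,\ q(u\vee k,v)\bigr)-\bigl((k-v)^+,\ q(k,v)\bigr).\label{eq:way2}
\end{align}
Let $\mathfrak m_k=-\partial_t(k-v)^+-\dv q(k,v)$. It is a non--negative measure in $Q_T$, finite locally in time by Lemma~\ref{lem:trace}.

Take a smooth $\phi\ge0$, compactly supported in $(0,T)$ times a chart. Let $\varrho_\varepsilon$ be mollifiers on $\R\times\R^d$ whose spatial support is a compact subset of the open cone $\{y_d>\mathrm{Lip}(\chi)|y'|\}$. Set
\[
 \Phi(t,x,s,y)=\phi(t,x)\,\varrho_\varepsilon(s-t,y-x).
\]
For small $\varepsilon$ and $x\in\overline\Omega$, the function $\Phi(t,x,\cdot,\cdot)$ has compact support in $Q_T$.

Write~\eqref{eq:entropy1} for $u$, with the constant $v(s,y)\vee k$ and the test function $\Phi(\cdot,\cdot,s,y)$. Since $(b-v\vee k)^+\le(b-k)^+$, \eqref{eq:way1} gives
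\[
 \int_{Q_T}\bigl[\eta_k\,\partial_t\Phi+q_k\cdot\nabla_x\Phi\bigr]\dd x\dd t+K\int_{\Sigma_T}(b-k)^+\Phi\dd\sigma\dd t\ge0,
\]
where $\eta_k,q_k$ are evaluated at $(u(t,x),v(s,y))$. Next write~\eqref{eq:entropy2} for $v$, with the constant $u(t,x)\vee k$ and the test function $\Phi(t,x,\cdot,\cdot)$. By~\eqref{eq:way2},
\[
 \int_{Q_T}\bigl[\eta_k\,\partial_s\Phi+q_k\cdot\nabla_y\Phi\bigr]\dd y\dd s+\int_{Q_T}\Phi\dd\mathfrak m_k(s,y)\ge0 .
\]
Integrate each inequality over $Q_T$ in the remaining variables and add the results. The derivatives of $\varrho_\varepsilon$ cancel. As $\varepsilon\to0$, continuity of translations in $L^1$ and dominated convergence for $\mathfrak m_k$ yield
\begin{equation}\label{eq:doubled}
 \int_{Q_T}\bigl[\eta_k\,\partial_t\phi+q_k\cdot\nabla\phi\bigr]+\int_{Q_T}\phi\dd\mathfrak m_k+K\int_{\Sigma_T}(b-k)^+\phi\ge0,
\end{equation}
with $u$ and $v$ now evaluated at the same point. The same argument works for $\phi$ supported in $Q_T$.

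Hence $\mathfrak n=-\partial_t\eta_k-\dv q_k+\mathfrak m_k$ is a non--negative measure in $Q_T$. Lemma~\ref{lem:trace} therefore applies to the sum of $(\eta_k,q_k)$ and $((k-v)^+,q(k,v))$, and so to $(\eta_k,q_k)$. Now~\eqref{eq:doubled} reads
\[
 \int_{Q_T}\phi\dd\mathfrak n+\int_{\Sigma_T}\bigl[\Tr q_k+K(b-k)^+\bigr]\phi\ge0 .
\]
The two measures are carried by the disjoint sets $Q_T$ and $\Sigma_T$, so each of them is non--negative. This proves~\eqref{eq:upper}.

Apply the same result to the pair $(-\tilde u,-u)$, with flux $r\mapsto-f(-r)$ and level $-l$. We find that Lemma~\ref{lem:trace} applies to $((u\wedge l-\tilde u\wedge l)^+,q(u\wedge l,\tilde u\wedge l))$, and that
\begin{equation}\label{eq:lower}
 \Tr q(u\wedge l,\tilde u\wedge l)\ge0\quad\text{a.e.~on }\{\tilde b\ge l\}.
\end{equation}

\medskip\noindent\textbf{Step 2: intermediate levels.}
We have $q(u,\tilde u)=\int_\R f'(r)\mathbf 1_{\{\tilde u<r<u\}}\dd r$. For $l\le k$ it follows that
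\[
 q(u,\tilde u)=q(u\wedge l,\tilde u\wedge l)+q(u\vee k,\tilde u\vee k)+F_{l,k},\qquad
 F_{l,k}=\int_l^kf'(r)\mathbf 1_{\{\tilde u<r<u\}}\dd r .
\]
By linearity $F_{l,k}$ has a trace, given by~\eqref{eq:average}. Whatever the values of $u$ and $\tilde u$,
\[
 F_{l,k}\cdot\nu(x)\ge-\int_l^k\bigl(f'(r)\cdot\nu(x)\bigr)^-\dd r=\fin(x,l)-\fin(x,k),
\]
and this bound passes to $\Tr F_{l,k}$. By~\eqref{eq:upper} and~\eqref{eq:lower}, at a.e.~point of $\Sigma_T$ we therefore have $\Tr q(u,\tilde u)\ge\fin(x,l)-\fin(x,k)$ for all rational $k\ge b$ and $l\le b\wedge\tilde b$. Letting $k\downarrow b$ and $l\uparrow b\wedge\tilde b$, we obtain
\[
 \pi:=\Tr q(u,\tilde u)+(a-\tilde a)^+\ge0 .
\]

\medskip\noindent\textbf{Step 3: conclusion.}
Exchanging the two solutions gives $\tilde\pi:=\Tr q(\tilde u,u)+(a-\tilde a)^-\ge0$. Since $q(u,\tilde u)-q(\tilde u,u)=f(u)-f(\tilde u)$, we have $\pi-\tilde\pi=z-\tilde z$. Hence
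\begin{equation}\label{eq:pointwise}
 (z-\tilde z)^+\le\pi=\Tr q(u,\tilde u)+(a-\tilde a)^+\quad\text{a.e.~on }\Sigma_T .
\end{equation}
Together with~\eqref{eq:katotrace}, this proves~(1).

For~(2), take $\tilde u=\tilde b=k$, with $k>0$ rational. Let $J$ be the set of times at which $\norm{u(t)}_\infty\le k$ and $\norm{b(t)}_\infty\le k$. On $J\times\Omega$ we have $q(u,k)=0$, so $\Tr q(u,k)=0$ on $J\times\Gamma$ by~\eqref{eq:average}. There we also have $a\le\tilde a$, and~\eqref{eq:pointwise} gives $z\le\fout(x,k)$. Likewise $z\ge\fout(x,-k)$. Since $k$ is an arbitrary positive rational, (2) follows.

Under the assumptions of~(3), $q(u,v)=q(u\vee\beta,v\vee\beta)$. Its trace is non--negative by~\eqref{eq:upper}, and~\eqref{eq:katotrace} with $\phi=1$ gives $u\le v$. \qed

\subsection{Proof of Lemma~\ref{lem:line}}\label{sec:proofline}

The reflection $x\mapsto\ell-x$ changes $h$ into $-h$, so we may assume $h(k)>0$. Set
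\[
 U(t,x)=\int_{-\infty}^xw(t,y)\dd y\in[0,m],\qquad W(t,x)=U(t,x)-kx+t\,h(k).
\]
We shall prove that
\begin{equation}\label{eq:sturm}
 W(t,y)\le\max\{W(t,x),m\}\qquad\text{for all }t\ge0\text{ and }x\le y .
\end{equation}
This implies the lemma. Indeed, if $t\,h(k)>m+k\ell$, then $W(t,\cdot)>m$ on $[0,\ell]$. By~\eqref{eq:sturm}, $W(t,\cdot)$ is non--increasing there, that is, $w-k=\partial_xW\le0$.

By the convergence of the vanishing viscosity method and the stability of Kru\v zkov solutions with respect to the flux and the datum, see Refs.~\cite{Dafermos}, \cite{Kruzkov}, $w(t)$ is the limit in $L^1(\R)$ of solutions of viscous problems. These can be taken with smooth fluxes vanishing at $0$, and with non--negative data in $C_c^\infty(0,\ell)$ of integral $m$. Inequality~\eqref{eq:sturm} passes to this limit. We may thus assume that $W$ is smooth and that, for some $\varepsilon>0$,
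\begin{equation}\label{eq:viscous}
 \partial_tW+h(k+\partial_xW)-h(k)=\varepsilon\,\partial_x^2W .
\end{equation}

At $t=0$, \eqref{eq:sturm} holds: if $W(0,y)>m$, then $y<0$, and $W(0,x)=-kx$ for $x\le y$. Suppose that it fails at a time $T>0$. For small $\delta>0$, the function
\[
 \Theta(t,x,y)=\min\bigl\{W(t,y)-W(t,x),\ W(t,y)-m\bigr\}-\delta t
\]
then has a positive supremum on $\{0\le t\le T,\ x\le y\}$.

This supremum is attained. Indeed, let $\Theta\ge\alpha>0$. Then $W(t,y)>m$, which bounds $y$ from above. Moreover $U(t,y)-U(t,x)\ge\alpha+k(y-x)$. This bounds $y-x$ by $m/k$. It also bounds $y$ from below, because $U(t,y)\to0$ as $y\to-\infty$, uniformly for $t\in[0,T]$.

Let $(t_0,x_0,y_0)$ be a maximum point. Then $t_0>0$ and $x_0<y_0$. Since $\Theta$ is strictly increasing in the value $W(t,y)$, the point $y_0$ is a local maximum of $W(t_0,\cdot)$. Since $W(t_0,x)\to+\infty$ as $x\to-\infty$, we may replace $x_0$ by a minimum point of $W(t_0,\cdot)$ on $(-\infty,y_0]$. This does not decrease $\Theta$, so again $x_0<y_0$, and $x_0$ is a local minimum. By~\eqref{eq:viscous},
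\[
 \partial_tW(t_0,y_0)\le0\le\partial_tW(t_0,x_0).
\]
Both entries of the minimum defining $\Theta$ thus have a non--positive time derivative at $t_0$. Hence $\Theta(t,x_0,y_0)>\Theta(t_0,x_0,y_0)$ for $t$ slightly smaller than $t_0$. This contradiction proves~\eqref{eq:sturm}. \qed

\section{Conclusions and perspectives}\label{sec:concl}

Global boundary stabilization of scalar conservation laws requires neither one space dimension nor a sign for the characteristic speeds. What matters is that the flux oscillates at a linear rate at every scale, as measured by~\eqref{eq:c}.

Some points are not settled here. The necessity statements concern the whole class of dissipative data in Definition~\ref{def:stable}; a particular feedback may well be stable beyond the critical gain. Theorem~\ref{thm:inf} does not decide the case where $\kappa$ equals a positive critical gain, and Theorem~\ref{thm:wp} does not cover $\theta=1$. We do not know whether~\textbf{(T)} can be removed from Theorem~\ref{thm:one} when $d\ge2$. Finally, our proofs rest on comparison principles, so they do not extend to systems coupled inside the domain, which are the subject of another question in Ref.~\cite{BCH}.

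\end{document}
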